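\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper, total={6in, 8.7in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{asm}{Assumption}[section]
\newtheorem{rmk}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathbb{D}_k}
\newcommand{\Hk}{\mathcal{H}_k}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{MMD estimation under misspecification and dependence:\\ a short proof of the finite sample bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ch\'erief-Abdellatif and Alquier proved that the minimum Maximum Mean Discrepancy estimator approaches the best element of an arbitrary model at rate $n^{-1/2}$, in expectation and with high probability, even when the data are dependent. Their bound in probability rests on Rio's concentration theorem for Lipschitz functions of time series. We prove both bounds in about a page, with the original constants and without quoting any concentration inequality. Rio's theorem is replaced by one three-line estimate, in which the current observation is deleted and the future is averaged out. We also show that one of the two dependence assumptions implies the other, and that the factor $1+\Gamma$ in the deviation term can be replaced by $\sqrt{1+4\Gamma}$.
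\end{abstract}

\section{Introduction}

A statistical model rarely contains the distribution of the data, and the data are rarely exactly independent. One would like an estimator whose guarantees survive both defects. Ch\'erief-Abdellatif and Alquier \cite{CA} showed that minimizing the Maximum Mean Discrepancy (MMD) to the empirical measure gives such an estimator. Their main results, Theorems 3.1 and 3.2 of \cite{CA}, bound its excess error in expectation and in probability. They require nothing of the model, and the robustness results of that paper are built on them.

Both theorems reduce to the study of one random variable: the norm $N$ of a centered sum of $n$ vectors from the unit ball of a Hilbert space. The mean of $N$ is bounded by expanding a square. The real work is the concentration of $N$, which \cite{CA} imports from a theorem on arbitrary Lipschitz functions of dependent sequences.

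The norm of a sum allows a shortcut. At time $i$, split the sum into past, present and future. Dropping the present changes the norm by at most $1$. Averaging over the future as if it were independent of the past changes the conditional mean by at most the dependence constant $\Gamma$. What remains was already known at time $i-1$. So each observation can place the conditional mean of $N$ only within $1+\Gamma$ of a value known in advance, and this gives exactly the constant of \cite{CA}.

\subsection{Related work}

Minimum MMD estimation was studied for independent data by Briol, Barp, Duncan and Girolami \cite{Briol}. In that case, the concentration of $N$ follows from McDiarmid's inequality \cite{McD}; see also Proposition A.1 in \cite{TSM}.

The closest earlier work is Rio's extension of McDiarmid's inequality to dependent sequences \cite{Rio}. The dependence condition is his, as is the idea of using it to control the martingale of conditional expectations. We use that same martingale. The device of deleting one summand from a norm goes back to Yurinskii \cite{Yur}, for independent vectors. The passage from bounded increments to a Gaussian tail is due to Hoeffding and Azuma \cite{Hoe,Azu}, and we reproduce it in the form given for Lemma 2.2 of \cite{BLM}. Grouping observations into blocks, which we use only for a refinement, is classical; see for instance \cite{Pau}.

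Later work has moved to other dependence assumptions. Wolfer and Alquier \cite{WA} give variance-sensitive bounds for $\phi$-mixing and $\beta$-mixing sequences. Kachaiev, Brogat-Motte, Villa and Rosasco \cite{KBVR} treat Markov chains with a spectral gap. Alquier and Doukhan \cite{AD} prove a bounded differences inequality for contracting chains with infinite memory. For Theorem 3.2 of \cite{CA} itself, with its assumptions and constants, we know of no earlier proof other than the one through \cite{Rio}.

\subsection{Contributions}

\begin{itemize}
\item We prove the bound in probability of \cite{CA} at full strength and from first principles. No general Lipschitz function of the sample is studied. No coupling is built, and no supremum is taken over the values of an observation. The only auxiliary object is a function of one vector, $a\mapsto \E\|a+B\|$.
\item We show that the covariance assumption in that theorem follows from its other assumption.
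\item By deleting a block instead of a single observation, we reduce the deviation constant from order $\Gamma$ to order $\sqrt{\Gamma}$.
\end{itemize}

The simplification has a definite scope. It is a shortcut within the martingale method, obtained by combining Yurinskii's device with Rio's condition, and we claim no new concentration method. The bound in expectation already had an elementary proof in \cite{CA}. We have only condensed that proof.

Section \ref{sec:def} fixes the setting. Section \ref{sec:res} states the results and Section \ref{sec:ex} illustrates them. Section \ref{sec:proofs} contains the complete proofs of the two main theorems. The refinements, which those proofs do not use, are proved in the supplementary material.

\section{Background and definitions}
\label{sec:def}

\subsection{Statistical setting}

Let $(X_t)$ be a strictly stationary process in a measurable space $\mathbb{X}$, with marginal distribution $P^0$. The sample is $X_1,\dots,X_n$, its empirical measure is $\hat P_n$, and $\{P_\theta,\theta\in\Theta\}$ is any family of probability measures on $\mathbb{X}$. Put $\F_i=\sigma(X_1,\dots,X_i)$, with $\F_0$ trivial, and $\E_i=\E[\,\cdot\,|\F_i]$.

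\subsection{The MMD estimator}

Let $k$ be a positive definite kernel with $|k|\le 1$, and let $(\Hk,\langle\cdot,\cdot\rangle)$ be its reproducing kernel Hilbert space. We adopt the usual convention for mean embeddings: $\Hk$ is separable and $x\mapsto k(x,\cdot)$ is measurable. Define
$$
\mu_P=\int k(x,\cdot)\,P({\rm d}x),\qquad \D(P,Q)=\|\mu_P-\mu_Q\|.
$$
As in \cite{CA}, the estimator $\hat\theta_n$ is a minimizer of $\theta\mapsto\D(P_\theta,\hat P_n)$. Using an $\varepsilon$-approximate minimizer adds $\varepsilon$ to each bound. We write
$$
\varphi_t=k(X_t,\cdot),\qquad \mu=\mu_{P^0},\qquad
N=\Big\|\sum_{t=1}^n\varphi_t-n\mu\Big\|=n\,\D(\hat P_n,P^0).
$$
Note that $\|\varphi_t\|^2=k(X_t,X_t)\le1$.

\subsection{Dependence conditions}

The covariance coefficients of \cite{CA} are $\varrho_t=|\E\langle\varphi_t-\mu,\varphi_0-\mu\rangle|$.

\begin{asm}\label{asm:cov}
The series $\sum_{t\ge1}\varrho_t$ is at most $\Sigma<\infty$.
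\end{asm}

Call $g:\Hk^p\to\mathbb{R}$ \emph{admissible} if $|g(b)-g(b')|\le\sum_{j=1}^p\|b_j-b'_j\|$ for all $b,b'\in\Hk^p$.

\begin{asm}\label{asm:lip}
There is $\Gamma<\infty$ such that, for all integers $1\le\ell<n$ and every admissible $g:\Hk^{n-\ell}\to\mathbb{R}$,
$$
\big|\E_\ell\, g(\varphi_{\ell+1},\dots,\varphi_n)-\E\, g(\varphi_{\ell+1},\dots,\varphi_n)\big|\le\Gamma\quad\text{almost surely.}
$$
\end{asm}

In Assumption 3.2 of \cite{CA}, the right-hand side is a partial sum of a nonnegative series whose total is $\Gamma$. That assumption therefore implies ours, with the same $\Gamma$.

\section{Nonasymptotic bounds}
\label{sec:res}

\subsection{The main theorems}

The following are Theorems 3.1 and 3.2 of \cite{CA}.

\begin{thm}\label{thm:exp}
For any stationary process and any model,
$$
\E\big[\D(P_{\hat\theta_n},P^0)\big]\le\inf_{\theta\in\Theta}\D(P_\theta,P^0)+2\sqrt{\frac{1+2\sum_{t=1}^n\varrho_t}{n}}.
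$$
\end{thm}

\begin{thm}\label{thm:prob}
Under Assumptions \ref{asm:cov} and \ref{asm:lip}, for each $\delta\in(0,1)$, with probability at least $1-\delta$,
$$
\D(P_{\hat\theta_n},P^0)\le\inf_{\theta\in\Theta}\D(P_\theta,P^0)
+2\,\frac{\sqrt{1+2\Sigma}+(1+\Gamma)\sqrt{2\log(1/\delta)}}{\sqrt n}.
$$
\end{thm}

\subsection{Two refinements}

\begin{prop}\label{prop:ref}
Suppose that Assumption \ref{asm:lip} holds.
\begin{enumerate}
\item[(i)] Assumption \ref{asm:cov} holds with $\Sigma=\sum_{t\geq1}\varrho_t\le\Gamma$.
\item[(ii)] Let $v=\min\{(1+\Gamma)^2,\,1+4\Gamma\}$. For each $\delta\in(0,1)$, with probability at least $1-\delta$,
\begin{equation}\label{eq:refined}
\D(\hat P_n,P^0)\le\frac{\sqrt{1+2\Sigma}+\sqrt{2v\log(1/\delta)}}{\sqrt n}.
\end{equation}
Consequently, Theorem \ref{thm:prob} holds with $\sqrt v$ in place of $1+\Gamma$.
\end{enumerate}
\end{prop}

Part (ii) is a strict improvement whenever $\Gamma>2$.

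\section{Examples}
\label{sec:ex}

\subsection{Independent observations}

Here $\Sigma=\Gamma=0$. The excess error is at most $2/\sqrt n$ in expectation, and at most $2(1+\sqrt{2\log(1/\delta)})/\sqrt n$ with probability at least $1-\delta$.

\subsection{A two-state Markov chain}

Take $\mathbb{X}=\{-1,1\}$ and $k(x,y)=xy$, so that $\Hk$ is identified with $\mathbb{R}$ and $\varphi_t$ with $X_t$. Let $P^0$ be uniform. At each step the chain keeps its value with probability $p\in[0,1)$, and is otherwise redrawn from $P^0$. Then $\varrho_t=p^t$.

Run one copy of the chain from a fixed state and another from $P^0$, using the same redraws. After $t$ steps their expected distance is $p^t$. Hence Assumption \ref{asm:lip} holds with $\Gamma=p/(1-p)=\sum_{t\geq 1}\varrho_t$, and Proposition \ref{prop:ref}(i) is an equality.

By the central limit theorem for finite Markov chains, $\sqrt n\,\D(\hat P_n,P^0)$ converges in law to $\sqrt{1+2\Gamma}\,|G|$, with $G$ standard Gaussian. Letting $n\to\infty$ and then $\delta\to0$ shows that \eqref{eq:refined} cannot hold for all $n$ and $\delta$ with $v<1+2\Gamma$. Our value of $v$ is thus within a factor $2$ of the best possible in \eqref{eq:refined}.

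\section{Proofs of the main theorems}
\label{sec:proofs}

\subsection{A preliminary lemma: deleting the present}

\begin{lemma}\label{lem:key}
Under Assumption \ref{asm:lip}, for each $i\in\{1,\dots,n\}$ there is an $\F_{i-1}$-measurable random variable $C_i$ such that $|\E_iN-C_i|\le1+\Gamma$ almost surely.
\end{lemma}

\begin{proof}
Write $N=\|A+\varphi_i+B\|$, where $A=\sum_{t<i}\varphi_t-n\mu$ and $B=\sum_{t>i}\varphi_t$, with $t$ ranging over $\{1,\dots,n\}$. Put $h(a)=\E\|a+B\|$ and $C_i=h(A)$. For each fixed $a\in\Hk$, almost surely,
\begin{align}
\big|\E_iN-\E_i\|a+B\|\big|&\le 1+\|A-a\|,\label{eq:1}\\
\big|\E_i\|a+B\|-h(a)\big|&\le\Gamma,\label{eq:2}\\
|h(a)-h(A)|&\le\|A-a\|.\label{eq:3}
\end{align}
Lines \eqref{eq:1} and \eqref{eq:3} are the triangle inequality; in \eqref{eq:1} we also use that $A$ is $\F_i$-measurable. Line \eqref{eq:2} is Assumption \ref{asm:lip} for the admissible function $b\mapsto\|a+\sum_j b_j\|$, and its left side is $0$ when $i=n$. Adding the three lines gives $|\E_iN-C_i|\le1+\Gamma+2\|A-a\|$. Take the infimum over $a$ in a countable dense subset of $\Hk$.
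\end{proof}

\subsection{Proof of Theorem \ref{thm:exp}}

For every $\theta$, the numbers $\D(P_\theta,P^0)$ and $\D(P_\theta,\hat P_n)$ differ by at most $N/n$. Since $\hat\theta_n$ minimizes the second,
\begin{equation}\label{eq:oracle}
\D(P_{\hat\theta_n},P^0)\le\inf_{\theta\in\Theta}\D(P_\theta,P^0)+\frac{2N}{n}.
\end{equation}
Next,
\begin{equation}\label{eq:mean}
(\E N)^2\le\E N^2=\sum_{i,j=1}^n\E\langle\varphi_i-\mu,\varphi_j-\mu\rangle\le n\Big(1+2\sum_{t=1}^n\varrho_t\Big).
\end{equation}
Indeed, for each $i$, the term $j=i$ equals $\E\|\varphi_i\|^2-\|\mu\|^2\le1$. There are at most two terms with $|i-j|=t$, and by stationarity each is at most $\varrho_t$. Take expectations in \eqref{eq:oracle} to conclude. \qed

\subsection{Proof of Theorem \ref{thm:prob}}

Let $c=1+\Gamma$ and $M_i=\E_iN$, so that $M_0=\E N$ and $M_n=N$. Under the conditional law given $\F_{i-1}$, both $M_{i-1}$ and $C_i$ are constants. Under this law $M_i$ has mean $M_{i-1}$ and, by Lemma \ref{lem:key}, lies within $c$ of $C_i$.

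The function $\psi(\lambda)=\log\E_{i-1}e^{\lambda(M_i-M_{i-1})}$ therefore satisfies $\psi(0)=\psi'(0)=0$. Its second derivative is the variance of $M_i$ under the conditional law reweighted in proportion to $e^{\lambda M_i}$. This variance is at most the reweighted mean of $(M_i-C_i)^2$, hence at most $c^2$. Thus
\begin{equation}\label{eq:step}
\E_{i-1}e^{\lambda(M_i-M_{i-1})}\le e^{\lambda^2c^2/2}.
\end{equation}
Applying \eqref{eq:step} for $i=n,\dots,1$ gives $\E e^{\lambda(N-\E N)}\le e^{n\lambda^2c^2/2}$. For $x>0$, Markov's inequality with $\lambda=x/(nc^2)$ yields
$$
\PP(N>\E N+x)\le e^{-x^2/(2nc^2)}.
$$
Choose $x=c\sqrt{2n\log(1/\delta)}$. By \eqref{eq:mean} and Assumption \ref{asm:cov}, with probability at least $1-\delta$,
$$
N\le\sqrt{n(1+2\Sigma)}+(1+\Gamma)\sqrt{2n\log(1/\delta)}.
$$
Substituting this in \eqref{eq:oracle} proves the theorem. \qed

\section{Conclusion}

The finite sample bounds for MMD estimation under dependence need only the triangle inequality, a second moment and Hoeffding's exponential argument. The proof also shows how little of Assumption \ref{asm:lip} is used in Theorem \ref{thm:prob}: the only test functions are distances from the sum of the future feature vectors to a fixed point. We leave open the best value of $v$ in \eqref{eq:refined}, which lies between $1+2\Gamma$ and $\min\{(1+\Gamma)^2,1+4\Gamma\}$.

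\section*{Supplementary material}

\begin{proof}[Proof of Proposition \ref{prop:ref}(i)]
Put $Y_t=\varphi_t-\mu$ and fix $p\ge1$. Choose signs $s_t\in\{-1,1\}$ such that $s_t\,\E\langle Y_1,Y_{1+t}\rangle=\varrho_t$, and let $T=\sum_{t=1}^ps_tY_{1+t}$.

For $\|u\|\le1$, the function $b\mapsto\sum_{t=1}^p s_t\langle u,b_t-\mu\rangle$ is admissible. Since $\E T=0$, Assumption \ref{asm:lip} with $\ell=1$ and $n=p+1$ gives $|\langle u,\E_1T\rangle|\le\Gamma$ almost surely. Letting $u$ range over a countable dense subset of the unit ball, we get $\|\E_1T\|\le\Gamma$ almost surely. Since $\E\|Y_1\|^2\le1$,
$$
\sum_{t=1}^p\varrho_t=\E\langle Y_1,T\rangle=\E\langle Y_1,\E_1T\rangle\le\Gamma\,\E\|Y_1\|\le\Gamma.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ref}(ii)]
Let $0\le j<\ell\le n$. Repeat the proof of Lemma \ref{lem:key} with $\E_\ell$ in place of $\E_i$, and with $A=\sum_{t\le j}\varphi_t-n\mu$ and $B=\sum_{t>\ell}\varphi_t$. The deleted part is now $\varphi_{j+1}+\dots+\varphi_\ell$, so the constant $1$ in \eqref{eq:1} becomes $\ell-j$. Hence $M_\ell$ lies within $\ell-j+\Gamma$ of the $\F_j$-measurable variable $h(A)$. When $\ell=n$ it lies within $\ell-j$, because the left side of \eqref{eq:2} vanishes.

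Fix an integer $m\ge1$ and write $n=qm+r$ with $0\le r<m$. Apply the argument for \eqref{eq:step} between consecutive times in the list $0,m,\dots,qm,n$. This gives $\E e^{\lambda(N-\E N)}\le e^{\lambda^2V/2}$, where
$$
V=q(m+\Gamma)^2+r^2\le n\,\frac{(m+\Gamma)^2}{m},
$$
since $r^2\le rm\le r(m+\Gamma)^2/m$.

The choice $m=1$ gives $V\le n(1+\Gamma)^2$. The choice $m=\lfloor\Gamma\rfloor+1$ satisfies $\Gamma<m\le1+\Gamma$, so
$$
\frac{(m+\Gamma)^2}{m}=m+2\Gamma+\frac{\Gamma^2}{m}\le1+4\Gamma.
$$
Thus $\E e^{\lambda(N-\E N)}\le e^{\lambda^2nv/2}$. Markov's inequality and \eqref{eq:mean} give \eqref{eq:refined}, and \eqref{eq:oracle} gives the last claim.
\end{proof}

\end{document}
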